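\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\db}{\mathcal{D}^b}
\newcommand{\lt}{\otimes^{\mathbb{L}}}
\newcommand{\gfl}{\longrightarrow}
\newcommand{\kzero}{\operatorname{K}_0}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Coxeter polynomials of Gorenstein algebras]
{Coxeter polynomials and stable Grothendieck groups of Gorenstein algebras}
\author{Claude}
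\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singularity category of a finite-dimensional Gorenstein
algebra decides whether its Coxeter polynomial is palindromic up to sign,
and we prove this symmetry for four families of algebras. The general
question, which we leave open, is shown to be equivalent to a trace
identity for bimodules.
\end{abstract}

\maketitle

\section*{Introduction}

The Coxeter transformation of an algebra of finite global dimension
preserves a non-degenerate bilinear form, the Euler form. Its
characteristic polynomial is therefore \emph{reciprocal}, that is,
palindromic or antipalindromic. By a theorem of D.~Happel~\cite{Ha}, the
Coxeter transformation is defined for every finite-dimensional Gorenstein
algebra, but the Euler form may then be degenerate. This situation is
studied in the recent paper~\cite{Cox}, where it is asked whether the
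Coxeter polynomial of a Gorenstein algebra is always reciprocal.

We do not settle this question in full. We prove that the answer, for a
given algebra $A$, only depends on the singularity category of $A$, and
that it is positive in each of the following cases:
\begin{itemize}
\item[a)] the singularity category has a $d$-cluster-tilting object;
\item[b)] $A$ is non-negatively graded and its degree zero part has
non-zero Cartan determinant;
\item[c)] $A$ is the special fibre of a $k[[x]]$-order of finite global
dimension;
\item[d)] $A$ is a perfect nilpotent extension
(section~\ref{subsection: ext}) of a Gorenstein algebra whose Yoneda
algebra is coherent and of finite global dimension.
\end{itemize}
The Euler form is allowed to be degenerate in all four cases, and only
case b) requires a grading on $A$. The ground field is arbitrary.

Case d) is deduced from a stronger property: a bimodule which is perfect on
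both sides has the same trace on the Grothendieck group of projective
modules as on that of all modules. We show that this trace identity cannot
be avoided. It holds for all Gorenstein algebras if and only if the question
of~\cite{Cox} has a positive answer, if and only if every derived
autoequivalence of every finite-dimensional algebra has a reciprocal
characteristic polynomial.

Section~\ref{section: background} collects the results that we use.
In section~\ref{section: sing}, we factor the Coxeter polynomial by means
of the Grothendieck group of the singularity category, and we treat cases
a), b) and c). Section~\ref{section: trace} deals with the trace identity,
with case d), and finally with the equivalent forms of the question.

\tableofcontents

\section{Notations and background}\label{section: background}

Let $k$ be a field and let $D=\Hom_k(?,k)$. Unless otherwise stated,
algebras are finite-dimensional over $k$ and modules are finitely generated
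right modules. For an algebra $A$, we write $\db(A)$ for the bounded derived
category, $\per A$ for its subcategory of perfect complexes, and
$$\cat_A=\db(A)/\per A$$
for the singularity category.

If $f$ is a monic polynomial with $f(0)\neq0$, we let $f^\ast$ be the monic
polynomial whose roots are the inverses of those of $f$, counted with
multiplicities. Thus $f$ is reciprocal if and only if $f=f^\ast$.

\subsection{Grothendieck groups}\label{subsection: k0}

We put
$$K(A)=\kzero(\per A)\otimes\qb \quad\text{and}\quad
G(A)=\kzero(\db(A))\otimes\qb .$$
The indecomposable projective modules give a basis of $K(A)$, and the simple
modules $S_1,\dots,S_n$ give a basis of $G(A)$. In these bases, the pairing
$$\langle P,M\rangle=\sum_j(-1)^j\dim\Hom(P,M[j])$$
between $K(A)$ and $G(A)$ has an invertible diagonal matrix. The inclusion of
$\per A$ in $\db(A)$ induces the Cartan map $c$, which fits in an exact
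sequence
\begin{equation}\label{eq: loc}
K(A)\stackrel{c}{\gfl}G(A)\gfl\kzero(\cat_A)\otimes\qb\gfl0 .
\end{equation}

\subsection{Gorenstein algebras}\label{subsection: gor}

The algebra $A$ is Gorenstein if $DA$ has finite projective dimension on both
sides. Let $\nu=\,?\lt_A DA$.

\medskip
\noindent{\bfseries Theorem} (\cite{Ha}, \cite{Bu}, see
also~\cite[section 2]{BIKP}):
{\itshape Let $A$ be Gorenstein.
\begin{itemize}
\item[a)] The bimodule $DA$ is a two-sided tilting complex. In particular,
$\nu$ is an autoequivalence of $\db(A)$ and of $\per A$.
\item[b)] For $P$ in $\per A$ and $M$ in $\db(A)$, we have
$D\Hom(P,M)\simeq\Hom(M,\nu P)$.
\item[c)] The category $\cat_A$ is Hom-finite and Krull--Schmidt, and
$\nu[-1]$ induces a Serre functor $\mathbb{S}$ on it.
\end{itemize}}

\medskip
We denote by $\Phi$ the map induced by $\nu[-1]$ on each term
of~\eqref{eq: loc}. The \emph{Coxeter polynomial} $\varphi_A$ is the
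characteristic polynomial of $\Phi$ on $K(A)$. Since $\Phi$ preserves the
pairing, its characteristic polynomial on $G(A)$ is $\varphi_A^\ast$.

\subsection{Cluster-tilting objects}\label{subsection: ct}

Let $d\geq1$. An object $T$ of $\cat_A$ is $d$-cluster-tilting if, for any
object $X$, the following conditions are equivalent: $X$ lies in $\add T$;
$\Hom(T,X[i])=0$ for $0<i<d$; $\Hom(X,T[i])=0$ for $0<i<d$.

\medskip
\noindent{\bfseries Proposition} (\cite[section 3]{IY}):
{\itshape Let $A$ be Gorenstein and let $T$ be a $d$-cluster-tilting object of
$\cat_A$. Every object of $\cat_A$ is an iterated extension of objects of
$\add T[i]$, $0\leq i<d$, and the autoequivalence $\mathbb{S}[-d]$ maps
$\add T$ onto itself.}

\medskip
Hence the indecomposable summands of $T$ generate $\kzero(\cat_A)$. The
relations between these generators were determined by Y.~Palu~\cite{Pa} in the
$2$-Calabi--Yau case; see~\cite{Fe} for higher $d$.

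\subsection{Trivial extensions}\label{subsection: triv}

The trivial extension $\Delta A=A\ltimes DA$ of any algebra $A$ is symmetric,
hence Gorenstein. Induction identifies $K(A)$ with $K(\Delta A)$.

\medskip
\noindent{\bfseries Theorem} (\cite[section 3]{Ri1}, \cite{Ri2}):
{\itshape Let $T$ be a tilting complex over $A$, with endomorphism algebra $B$.
\begin{itemize}
\item[a)] The complex $T\otimes_A\Delta A$ is a tilting complex over $\Delta A$,
and the canonical map from $B$ to its endomorphism algebra extends to an
isomorphism from $\Delta B$.
\item[b)] There is a two-sided tilting complex $X$ of $B$-$A$-bimodules and an
isomorphism $X\simeq T$ in $\per A$ which is compatible with the actions of $B$.
\end{itemize}}

\section{The Coxeter polynomial and the singularity category}
\label{section: sing}

\subsection{A factorization}

The following lemma is the classical argument for algebras of finite global
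dimension, stated for a possibly degenerate form.

\begin{lem}\label{lem: form}
Let $b$ be a bilinear form on a finite-dimensional $\qb$-vector space $V$. Let
$f$ be an automorphism of $V$ such that $b(x,y)=\varepsilon\,b(y,fx)$ for all
$x,y$, where $\varepsilon$ is a fixed sign. Then the left and right kernels of
$b$ are the same subspace $N$, and the characteristic polynomial of $f$ on $V/N$
is reciprocal.
\end{lem}

\begin{proof}
Using the hypothesis twice, we get $b(fx,fy)=b(x,y)$. So $f$ maps each kernel
onto itself. The hypothesis also says that $f$ maps the left kernel onto the
right kernel. Hence they are equal. On $V/N$, the map $f$ is an isometry of a
non-degenerate form, so that it is conjugate to the transpose of its inverse.
\end{proof}

For a Gorenstein algebra $A$, let $\psi_A$ be the characteristic polynomial of
the Serre functor on $\kzero(\cat_A)\otimes\qb$.

\begin{prop}\label{prop: factor}
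We have $\varphi_A=\theta\,\psi_A^\ast$ for a reciprocal polynomial $\theta$. In
particular, $\varphi_A$ is reciprocal if and only if $\psi_A$ is.
\end{prop}

\begin{proof}
Let $\theta$ be the characteristic polynomial of $\Phi$ on $\im c$. The form
$b(x,y)=\langle x,cy\rangle$ on $K(A)$ has right kernel $\Ker c$, and
$b(x,y)=-b(y,\Phi x)$ by section~\ref{subsection: gor}. By
lemma~\ref{lem: form}, the polynomial $\theta$ is reciprocal. The exact
sequence~\eqref{eq: loc} gives $\varphi_A^\ast=\theta\,\psi_A$, and the claim
follows.
\end{proof}

\begin{cor}\label{cor: inv}
Let $A$ and $B$ be Gorenstein algebras whose singularity categories are
equivalent as $k$-linear triangulated categories. Then $\varphi_A$ is reciprocal
if and only if $\varphi_B$ is.
\end{cor}

\begin{proof}
A $k$-linear equivalence commutes with the Serre functors, so that
$\psi_A=\psi_B$.
\end{proof}

Each of the positive results below thus extends to all Gorenstein algebras with
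the same singularity category.

\subsection{Singularity categories with a cluster-tilting object}

\begin{theo}\label{theo: ct}
Let $A$ be Gorenstein. If $\cat_A$ has a $d$-cluster-tilting object for some
$d\geq1$, then $\psi_A$ is a product of cyclotomic polynomials and $\varphi_A$ is
reciprocal.
\end{theo}

\begin{proof}
By section~\ref{subsection: ct}, the automorphism $(-1)^d\Phi$ permutes a finite
generating set of $\kzero(\cat_A)$. It therefore has finite order, and so does
$\Phi$. Cyclotomic polynomials are reciprocal, so that
proposition~\ref{prop: factor} applies.
\end{proof}

\noindent{\itshape Remark:} No Calabi--Yau property is assumed. The case $d=1$
covers the Gorenstein algebras of finite Cohen--Macaulay type.

\subsection{Graded algebras}

We use the graded Cartan map, as in G.~Wilson's work~\cite{Wi} on Cartan
determinants.

\begin{theo}\label{theo: graded}
Let $A=\bigoplus_{i\geq0}A_i$ be a graded Gorenstein algebra such that the Cartan
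determinant of $A_0$ is non-zero. Then $\varphi_A$ is reciprocal.
\end{theo}

\begin{proof}
The Grothendieck groups of perfect and of bounded complexes of graded modules are
free over $\zb[q,q^{-1}]$, where $q$ is the shift of the grading. Bases are given
by the indecomposable projective modules generated in degree $0$, and by the
simple modules concentrated in degree $0$. In these bases, the Cartan map has a
matrix $C(q)$ with entries in $\zb[q]$, and $C(0)$ is the Cartan matrix of $A_0$.
Hence $C(q)$ is invertible over $\qb(q)$.

The bimodule $DA$ is graded, and it has a finite graded projective resolution on
each side. So $\nu[-1]$ acts on both graded Grothendieck groups, by matrices
$U(q)$ and $V(q)$ with entries in $\zb[q,q^{-1}]$ such that $C(q)U(q)=V(q)C(q)$.
The matrices $U(q)$ and $V(q)$ thus have the same characteristic polynomial.
Forgetting the grading amounts to setting $q=1$, and we obtain
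$\varphi_A=\varphi_A^\ast$.
\end{proof}

\subsection{Special fibres of orders}

Let $\oc=k[[x]]$, with field of fractions $F$.

\begin{theo}\label{theo: order}
Let $\Lambda$ be an $\oc$-algebra of finite global dimension, which is free of
finite rank as an $\oc$-module. Then $A=\Lambda/x\Lambda$ is Gorenstein and
$\varphi_A$ is reciprocal.
\end{theo}

\begin{proof}
The bimodule $\omega=\Hom_\oc(\Lambda,\oc)$ is free over $\oc$ and has a finite
projective resolution on each side. Reducing these resolutions modulo $x$ shows
that $DA=\omega/x\omega$ is perfect on both sides.

Since $\oc$ is complete, idempotents lift, and reduction modulo $x$ identifies
$\kzero(\per\Lambda)\otimes\qb$ with $K(A)$. Under this identification, $\Phi$ is
induced by $?\lt_\Lambda\omega[-1]$. Every $A$-module is perfect over $\Lambda$,
so that restriction gives a map $p$ from $G(A)$ to $K(A)$. It commutes with
$\Phi$, because $M\lt_\Lambda\omega\simeq M\lt_A DA$ for $M$ in $\db(A)$.

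The category of modules over $\Lambda_F=\Lambda\otimes_\oc F$ is the quotient of
that of $\Lambda$-modules by the modules of finite length. We thus have an exact
sequence
$$G(A)\stackrel{p}{\gfl}K(A)\gfl G(\Lambda_F)\gfl0 .$$
As $\omega\otimes_\oc F=\Hom_F(\Lambda_F,F)$, the map induced by $\Phi$ on the
last term is the Coxeter transformation of the $F$-algebra $\Lambda_F$. This
algebra has finite global dimension, so that the corresponding characteristic
polynomial is reciprocal by proposition~\ref{prop: factor}.

It remains to consider $\im p$. For $M$ and $N$ in $\db(A)$, put
$$b(M,N)=\sum_j(-1)^j\dim\Ext^j_\Lambda(M,N)=\langle pM,N\rangle .$$
The left kernel of this form on $G(A)$ is $\Ker p$. For perfect complexes $M$ and
$N$ over $\Lambda$, there is a natural isomorphism
$$\RHom_\Lambda(N,M\lt_\Lambda\omega)\simeq
\RHom_\oc\big(\RHom_\Lambda(M,N),\oc\big),$$
as one checks for $M=N=\Lambda$. The functor $\RHom_\oc(?,\oc)$ sends $k$ to
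$k[-1]$, so that it changes the sign of the Euler characteristic of a complex
with cohomology of finite length. Therefore $b(M,N)=b(N,\Phi M)$. By
lemma~\ref{lem: form}, the characteristic polynomial of $\Phi$ on
$G(A)/\Ker p\simeq\im p$ is reciprocal. Hence $\varphi_A$ is a product of two
reciprocal polynomials.
\end{proof}

\section{The trace identity}\label{section: trace}

In this section, we consider arbitrary bimodules which are perfect on both sides,
in place of $DA$. This gives a property which, unlike the reciprocity of
$\varphi_A$ itself, is easily seen to pass to triangular matrix algebras.

\subsection{Balanced algebras}

Let $A$ and $B$ be algebras. A bounded complex $X$ of finite-dimensional
$A$-$B$-bimodules is \emph{biperfect} if it is perfect on each side. The functor
$F_X=\,?\lt_AX$ then sends $\per A$ to $\per B$ and $\db(A)$ to $\db(B)$. Its
right adjoint $\RHom_B(X,?)$ sends $\db(B)$ to $\db(A)$. When $A=B$, we define
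$$L_A(X)=\tr\big(F_X\,|\,K(A)\big)-\tr\big(F_X\,|\,G(A)\big).$$
We say that $A$ is \emph{balanced} if $L_A(X)=0$ for all biperfect $X$.

\medskip
\noindent{\itshape Remark:} Assume that $A$ is given by a quiver with relations,
with primitive idempotents $e_i$, and let $X$ be a bimodule which is projective
on both sides. The identity $L_A(X)=0$ then reads
$$\sum_i[\,e_iX:e_iA\,]=\sum_i[\,Xe_i:Ae_i\,],$$
where the brackets denote multiplicities of direct summands.

\begin{lem}\label{lem: L}
\begin{itemize}
\item[a)] The function $L_A$ is additive on triangles. If $X$ and $Y$ are
biperfect complexes of $A$-$B$-bimodules and of $B$-$A$-bimodules respectively,
then $L_A(X\lt_BY)=L_B(Y\lt_AX)$.
\item[b)] An algebra with non-zero Cartan determinant is balanced. A finite
product of balanced algebras is balanced.
\item[c)] If $A$ is balanced and $X$ is a two-sided tilting complex over $A$, the
characteristic polynomial of $F_X$ on $K(A)$ is reciprocal. In particular, a
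balanced Gorenstein algebra has a reciprocal Coxeter polynomial.
\end{itemize}
\end{lem}

\begin{proof}
Part a) expresses the additivity and the cyclic invariance of the trace. If $c$ is
invertible, it conjugates the two actions of $F_X$. If $A$ is the product of
algebras $A_i$ with units $1_i$, the diagonal blocks of $F_X$ are given by the
complexes $1_iX1_i$, so that
\begin{equation}\label{eq: blocks}
L_A(X)=\sum_iL_{A_i}(1_iX1_i).
\end{equation}
This proves b). For c), let $f$ be the characteristic polynomial of $F_X$ on
$K(A)$. The equivalence $F_X$ preserves the pairing, so that its characteristic
polynomial on $G(A)$ is $f^\ast$. Since $A$ is balanced, all positive powers of
$F_X$ have the same trace on $K(A)$ and on $G(A)$. Hence $f=f^\ast$.
\end{proof}

\subsection{Coherent Yoneda algebras}

Let $S=S_1\oplus\dots\oplus S_n$ and let $E=\bigoplus_j\Ext^j_A(S,S)$ be the Yoneda
algebra of $A$. We call $E$ \emph{regular coherent} if it is graded coherent on
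both sides and has finite global dimension. The finitely presented graded modules,
on either side, then form an abelian category closed under extensions, and each of
them has a finite resolution by finitely generated graded projective modules.

For $M$ and $N$ in $\db(A)$, put
$$h(M,N)=\sum_j\dim\Hom(M,N[j])\,z^j\in\zb((z)),$$
and let $P(z)$ be the matrix with entries $h(S_i,S_l)$. The next lemma is close to
the rationality theorem of R.~Mart\'inez-Villa and D.~Zacharia~\cite{MZ} for
Poincar\'e series over Koszul algebras with noetherian dual. What we need in
addition is the value at $z=-1$.

\begin{lem}\label{lem: series}
Assume that $E$ is regular coherent. For any $M$ in $\db(A)$, there are Laurent
polynomials $u_i(z)$ and $v_i(z)$ such that, for all $l$,
$$h(S_l,M)=\sum_iP_{li}(z)\,u_i(z)\quad\text{and}\quad
h(M,S_l)=\sum_iv_i(z)\,P_{il}(z),$$
and such that $[M]=\sum_iu_i(-1)[S_i]=\sum_iv_i(-1)[S_i]$ in $G(A)$.
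\end{lem}

\begin{proof}
Consider the graded right $E$-module $H(M)=\bigoplus_j\Hom(S,M[j])$. The simple
modules generate $\db(A)$ as a triangulated category. It follows that $H(M)=0$
only if $M=0$ and, since $E$ is coherent, that $H(M)$ is finitely presented.

If $M=S_i[-j]$, we can take $u_i=z^j$ and $u_l=0$ for $l\neq i$. This settles the
case of finite direct sums of shifted simple modules. In general, there is a
morphism $M_0\to M$ from such a sum which induces a projective cover of $H(M)$.
Complete it to a triangle
$$M_1\gfl M_0\gfl M\gfl M_1[1].$$
We obtain a short exact sequence
$$0\gfl H(M_1)\gfl H(M_0)\gfl H(M)\gfl0 .$$
Thus $h(S_l,M)=h(S_l,M_0)-h(S_l,M_1)$, while $[M]=[M_0]-[M_1]$. If $H(M)$ is
projective, then $M_1=0$. Otherwise the projective dimension of $H(M_1)$ is smaller
than that of $H(M)$. The $u_i$ therefore exist by induction.

The $v_i$ are obtained in the same way from the left $E$-module
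$\bigoplus_j\Hom(M,S[j])$, using morphisms from $M$ to sums of shifted simple
modules.
\end{proof}

\begin{theo}\label{theo: yoneda}
An algebra whose Yoneda algebra is regular coherent is balanced.
\end{theo}

Note that neither the algebra nor the bimodules are assumed to be graded.

\begin{proof}
Let $X$ be biperfect, and let $F'$ be the right adjoint of $F=F_X$. Consider the
matrix $Q(z)$ with entries
$$h(FS_i,S_l)=h(S_i,F'S_l).$$
We apply lemma~\ref{lem: series} to the objects $FS_i$ and $F'S_l$. This gives
matrices $V(z)$ and $U(z)$ of Laurent polynomials such that
$$V(z)P(z)=Q(z)=P(z)U(z),$$
$$\tr V(-1)=\tr\big(F\,|\,G(A)\big)\quad\text{and}\quad
\tr U(-1)=\tr\big(F'\,|\,G(A)\big).$$
The entries of $P(z)$ are power series, and $P(0)$ is diagonal with non-zero
diagonal entries. So $P(z)$ is invertible over $\qb((z))$, and the Laurent
polynomials $\tr U(z)$ and $\tr V(z)$ are equal. Evaluating them at $-1$, we find
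that $F$ and $F'$ have the same trace on $G(A)$. Finally, the adjunction gives
$\langle Fx,y\rangle=\langle x,F'y\rangle$ for $x$ in $K(A)$ and $y$ in $G(A)$, so
that the trace of $F'$ on $G(A)$ equals that of $F$ on $K(A)$.
\end{proof}

\subsection{Nilpotent extensions}\label{subsection: ext}

We say that $\Lambda$ is a \emph{perfect nilpotent extension} of a subalgebra $B$
if $\Lambda=B\oplus I$, where $I$ is an ideal which is biperfect over $B$, and some
derived tensor power of $I$ over $B$ vanishes. For instance, a block triangular
matrix algebra whose off-diagonal blocks are biperfect is a perfect nilpotent
extension of the product of its diagonal blocks. For triangular matrix algebras and
tensor algebras, statements similar to part a) below appear in~\cite{Ch}
and~\cite{CL}.

\begin{lem}\label{lem: ext}
Let $\Lambda$ be a perfect nilpotent extension of $B$.
\begin{itemize}
\item[a)] If $B$ is Gorenstein, then so is $\Lambda$.
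\item[b)] For any biperfect complex $Y$ over $\Lambda$, the complex of
$B$-bimodules $Y\lt_\Lambda B$ is biperfect and
$L_\Lambda(Y)=L_B(Y\lt_\Lambda B)$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that an object $N$ of $\db(\Lambda)$ which is perfect over $B$ is
perfect over $\Lambda$. Complete the multiplication map to a triangle
$$N_1\gfl N\lt_B\Lambda\gfl N\gfl N_1[1].$$
Its second term is perfect over $\Lambda$. Over $B$, the triangle splits and $N_1$
is isomorphic to the perfect complex $N\lt_BI$. We can thus repeat the construction
with $N_1$. After finitely many steps we reach the zero object, so that $N$ is
perfect. The same argument applies to left modules.

The algebra $\Lambda$ is biperfect over $B$. Hence $D\Lambda$ has finite injective
dimension over $B$ on each side. If $B$ is Gorenstein, it follows that $D\Lambda$
is biperfect over $B$, and therefore over $\Lambda$. This proves a).

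By the first paragraph, $B=\Lambda/I$ is perfect over $\Lambda$ on both sides. The
functors $\iota=\,?\lt_B\Lambda$ and $\pi=\,?\lt_\Lambda B$ are thus given by
biperfect bimodules, and $\pi\iota$ is the identity. The ideal $I$ is nilpotent, so
that $\Lambda$ and $B$ have the same number of simple modules. Therefore $\iota$
and $\pi$ induce mutually inverse isomorphisms between $K(B)$ and $K(\Lambda)$, and
between $G(B)$ and $G(\Lambda)$. Since $\pi F_Y\iota$ is given by
$Y\lt_\Lambda B$, part b) follows.
\end{proof}

\begin{theo}\label{theo: ext}
Let $B$ be a finite product of Gorenstein algebras, each of which has a non-zero
Cartan determinant or a regular coherent Yoneda algebra. Then every perfect
nilpotent extension $\Lambda$ of $B$ is Gorenstein and balanced, and
$\varphi_\Lambda$ is reciprocal.
\end{theo}

\begin{proof}
The algebra $B$ is balanced by theorem~\ref{theo: yoneda} and
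lemma~\ref{lem: L}~b). Now apply lemma~\ref{lem: ext} and lemma~\ref{lem: L}~c).
\end{proof}

\subsection{Examples}

\subsubsection{}

Assume that the characteristic of $k$ is not $2$. Let $V$ be a vector space of even
dimension $d\geq4$, with basis $v_1,\dots,v_d$. Let $B$ be the skew group algebra of
the exterior algebra of $V$ by the group $\{\pm1\}$. It is weakly symmetric, it has
two simple modules, and the four entries of its Cartan matrix are equal to
$2^{d-1}$. Its Yoneda algebra is the skew group algebra of a polynomial ring, which
is noetherian and of finite global dimension.

The algebra $B$ has non-homogeneous automorphisms, such as the one which sends $v_1$
to $v_1+v_2v_3v_4$ and fixes the other generators. Choose any automorphisms
$\alpha_1,\dots,\alpha_r$ of $B$ which fix the group elements, let $M$ be the direct
sum of the twisted bimodules $B_{\alpha_i}$, and put
$$\Lambda=\begin{pmatrix}B&M\\0&B\end{pmatrix}.$$
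Under the isomorphism $K(\Lambda)\simeq K(B)^2$ of the proof of
lemma~\ref{lem: ext}, the functor $\nu$ acts as
$[D\Lambda]-[D\Lambda\otimes_{B\times B}M]$. The bimodules $DB$ and $B_{\alpha_i}$
act trivially on $K(B)$. So $\nu$ acts by two copies of the matrix
$$\begin{pmatrix}1&0\\r&1\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix},$$
and we find
$$\varphi_\Lambda=\big(t^2-(r^2-2)t+1\big)^2 .$$
Let $r\geq3$. The quadratic factor is then irreducible, and the Cartan matrix of
$\Lambda$ has rank $2$, so that $\psi_\Lambda=t^2-(r^2-2)t+1$. The Serre functor thus
has infinite order on $\kzero(\cat_\Lambda)$. By theorem~\ref{theo: ct}, the category
$\cat_\Lambda$ has no $m$-cluster-tilting object for any $m$.
Theorem~\ref{theo: ext} shows that $\varphi_\Lambda$ remains reciprocal when $M$ is
replaced by an arbitrary biperfect bimodule, and for any number of diagonal blocks.

\subsubsection{}

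The trace identity has no analogue for artinian rings. Over the field $k(x)$, the
bimodule obtained by twisting one of the two actions by $x\mapsto x^2$ has dimension
$1$ on one side and $2$ on the other.

\subsection{Back to the question}

\begin{theo}\label{theo: equiv}
For a given field $k$, the following statements are equivalent.
\begin{itemize}
\item[(i)] Every Gorenstein algebra has a reciprocal Coxeter polynomial.
\item[(ii)] Every Gorenstein algebra is balanced.
\item[(iii)] For every algebra $A$ and every $k$-linear triangle autoequivalence of
$\per A$, the characteristic polynomial of the induced automorphism of $K(A)$ is
reciprocal.
\end{itemize}
\end{theo}

\begin{proof}
Statement (i) is a special case of (iii).

Assume (ii), and let $F$ be as in (iii). Then $FA$ is a tilting complex, and $F$
identifies $A$ with $\End(FA)$. By section~\ref{subsection: triv}, there is a
two-sided tilting complex $X$ over $\Delta A$ such that
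$F_X(e\,\Delta A)\simeq F(eA)\otimes_A\Delta A$ for every idempotent $e$ of $A$. The
action of $F$ on $K(A)$ is thus identified with that of $F_X$ on $K(\Delta A)$. Since
$\Delta A$ is Gorenstein, it is balanced, and lemma~\ref{lem: L}~c) gives (iii).

Finally, assume (i), and let $A$ be Gorenstein. Let $X$ be a bimodule which is
projective on both sides, and let $r\geq0$. Put $B=A\times A\times A$, and let $M$ be
the $B$-bimodule whose only non-zero blocks are $M_{12}=M_{23}=A$ and
$M_{13}=X^{\oplus r}$. The tensor algebra of $M$ over $B$ is
$$\Lambda=\begin{pmatrix}A&A&A\oplus X^{\oplus r}\\0&A&A\\0&0&A\end{pmatrix}.$$
It is Gorenstein by lemma~\ref{lem: ext}~a). By (i), we have
$\varphi_\Lambda=\varphi_\Lambda^\ast$, so that $L_\Lambda(D\Lambda)=0$. On the other
hand, lemma~\ref{lem: ext}~b) and the exact sequence of $\Lambda$-$B$-bimodules
$$0\gfl\Lambda\otimes_BM\gfl\Lambda\gfl B\gfl0$$
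give
$$L_\Lambda(D\Lambda)=L_B(D\Lambda)-L_B(D\Lambda\otimes_BM).$$
The three diagonal blocks of $D\Lambda$ are equal to $DA$. The $j$-th diagonal block
of $D\Lambda\otimes_BM$ is $\bigoplus_iD(\Lambda_{ij})\otimes_AM_{ij}$.
By~\eqref{eq: blocks}, we get
$$0=L_A(DA)-r\,L_A(DA\otimes_AX)-r^2\,L_A(DX\otimes_AX).$$
As this holds for all $r$, we have $L_A(DA\otimes_AX)=0$.

Now let $X$ be any biperfect complex over $A$. Truncating a resolution of $X$ by
finitely generated free bimodules far enough to the left, we obtain a triangle
$$R\gfl X\gfl X'[m]\gfl R[1],$$
where $R$ is a bounded complex of free bimodules and $X'$ is a bimodule which is
projective on both sides. The field $k$ is balanced, so that
$L_A(DA\otimes_kA)=0$ by lemma~\ref{lem: L}~a). By additivity,
$$L_A(DA\lt_AX)=(-1)^mL_A(DA\otimes_AX')=0 .$$
Since $DA$ is a two-sided tilting complex, every biperfect complex is isomorphic to
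$DA\lt_AX$ for some biperfect $X$. Hence $A$ is balanced.
\end{proof}

\noindent{\itshape Remark:} The proof shows that a single bimodule $X$ over a
symmetric algebra $A$, projective on both sides and with $L_A(X)\neq0$, would answer
the question of~\cite{Cox} negatively: the algebra $\Lambda$ above would be a
counterexample for $r=1$ or for $r=2$. We do not know whether such a bimodule exists.

\end{document}
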